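# Multiplicative controllability for semilinear reaction-diffusion systems with one locally supported control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ coupled semilinear heat equations in dimension $d\ge2$. They are governed by one scalar reaction coefficient, common to all the equations and supported in an arbitrarily small subdomain. We prove that the system is approximately controllable at time $T$ from every nonzero state if and only if its kinetics has no proper invariant family of convex cones on $[0,T]$. For smooth kinetics, generic free trajectories are then reached exactly. We also determine the closure of the reachable set when the control acts everywhere. For a single equation, we find the minimal time after which a given state can be steered exactly onto every nonzero trajectory. Our method uses the tails of the heat kernel to copy and move the values of the state inside the control region.

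## 1 Introduction

This paper deals with the global controllability of the system

$$
\begin{cases}
u_t=\Delta u+v(x,t)\mathbf 1_\omega u+f(u)&\text{in } Q_T=\Omega\times(0,T),\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u|_{t=0}=u_0 .
\end{cases}\tag{1.1}
$$

Here $\omega\subset\Omega\subset\mathbb R^d$ with $d\geq 2$, the state $u$ takes values in $\mathbb R^N$, and $f$ is Lipschitz with $f(0)=0$. The control $v\in L^\infty(Q_T)$ is a single real function.

The study of multiplicative controls for partial differential equations goes back to Ball, Marsden and Slemrod [3], and the parabolic theory was developed by Khapalov [16]. For $d=N=1$ and $\omega=\Omega$, Cannarsa, Floridia and Khapalov [5] proved approximate controllability between states having the same number of sign changes in the same order. See [6] for the linear case and [14] for degenerate equations. The authors of [5] proposed several space dimensions, and systems, as the next problems.

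In several dimensions, approximate controllability is known between nonnegative states (Floridia [13]) and between states with the same sign, by finitely many scalar controls (Duca, Pozzoli and Urbani [9]). Khapalov [17] treated states on a parallelepiped whose zero sets are hyperplanes. In these works the control acts on the whole domain.

For nonnegative states, Fernández and Khapalov [12] showed that a fixed small support is an obstacle to controllability, and they overcame it with a mobile support; see also [20]. Exact controllability to particular trajectories is studied in [1, 9, 18]. We know of no earlier result on global controllability between sign-changing states with a fixed small support, or for a system with one multiplicative control.

The maximum principle for systems [7, 24] gives an obstruction. If the equation $\dot y=f(y)$ preserves a possibly moving convex cone, then so does (1.1), whatever the control. We prove that this is the only obstruction to global controllability, for every $N$ and every $\omega$. The criterion is finite dimensional, like the Kalman condition for additive controls [2]. When it fails, many initial states remain controllable. For instance, one control steers $N$ identical uncoupled heat equations arbitrarily close to $N$ unrelated targets, in any time, provided every nontrivial linear combination of the initial data changes sign in $\omega$.

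As in [5], we alternate static controls with free evolution. However, we do not follow the zero set. We damp the state around finitely many points and let it diffuse for a short time, so that its direction at each point spreads to a whole ball. By repeating this, we duplicate these directions and move them around one another, which is possible because $d\ge2$. One multiplicative control can then imitate $N$ additive ones.

#### Motivations and future perspectives

System (1.1) describes several diffusing species exposed to one local treatment that cannot tell them apart. It is a coupled, single-control version of the system proposed in [5] for tumor growth.

Our proofs use the equality of the diffusion coefficients and give no bound on the size of the controls. For $N\ge2$ we obtain exact controllability to generic trajectories only. Unequal diffusions, the cost of control and the exceptional trajectories are left open.

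#### Outline of the paper

Section 2 contains the results. In Section 3 we deduce them from two tools: a rearrangement result (Theorem 5) and a local exact controllability result (Theorem 6). These are proved in Sections 4 and 5.

## 2 Problem formulation and results

Throughout, $\Omega\subset\mathbb R^d$, $d\ge2$, is a smooth bounded connected open set. The set $\omega$ is nonempty, open, smooth and connected, and either $\omega\Subset\Omega$ or $\omega=\Omega$. The map $f:\mathbb R^N\to\mathbb R^N$ has Lipschitz constant $L$, and $f(0)=0$.

#### Functional setting and well-posedness

Let $X$ be the space of continuous maps $\overline\Omega\to\mathbb R^N$ vanishing on $\partial\Omega$, with the supremum norm $\|\cdot\|$. For $u_0\in X$, problem (1.1) has a unique solution in $C([0,T];X)$. For fixed $v$, it is a Lipschitz function of $u_0$.

We write $\mathcal R_T(u_0)$ for the set of all final states $u(T)$, and $S(t)u_0$ for the solution with $v=0$. Kato's inequality and Duhamel's formula give

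$$|S(t)z|\le e^{Lt}e^{t\Delta}|z|,\qquad |S(t)z-e^{t\Delta}z|\le(e^{Lt}-1)\,e^{t\Delta}|z|.\tag{2.1}$$

The first bound also holds for solutions with any control $v\le0$.

#### Problem formulation

By a *cone* we mean a closed convex cone of $\mathbb R^N$ with vertex $0$. Let $\varphi_t$ be the flow of $\dot y=f(y)$.

**Definition 2.1.** A family of cones $(K(t))_{0\le t\le T}$ is *invariant* if $\varphi_{t-s}(K(s))\subset K(t)$ whenever $s\le t$. It is *proper* if $K(0)\ne\{0\}$ and $K(T)\neq\mathbb R^N$. For $E\subset\mathbb R^N$, we denote by $(K_t(E))_t$ the smallest invariant family whose initial cone contains $E$.

Our main result is the following.

**Theorem 1.** *For every $T>0$, the following are equivalent.*

*(a) There is no proper invariant family of cones on $[0,T]$.*

*(b) For every $u_0\in X\setminus\{0\}$, the set $\mathcal R_T(u_0)$ is dense in $X$.*

*(c) For every $u_0\in X\setminus\{0\}$, the set $\mathcal R_T(u_0)$ is dense in $L^2(\Omega;\mathbb R^N)$.*

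*If they hold and $f\in C^\infty$, then every $u_0\ne0$ is exactly controllable to generic free trajectories, in the sense of Theorem 2(iii).*

Condition (a) does not involve $\Omega$, $\omega$ or $d$. For an individual initial state we have the next result.

**Theorem 2.** *Let $u_0\in X$ and $T>0$ satisfy $K_T(u_0(\omega))=\mathbb R^N$.*

*(i) The set $\mathcal R_T(u_0)$ is dense in $X$.*

*(ii) If $N=1$, then $\mathcal R_t(w)\setminus\{0\}\subset\mathcal R_T(u_0)$ for all $w\in X$ and $t>0$.*

*(iii) If $f\in C^\infty$, then $S(t)w\in\mathcal R_T(u_0)$ for all $t>0$ and $w\in\mathcal G_t$, where $\mathcal G_t$ is an open dense subset of $X$ independent of $u_0$ and $T$.*

**Remark 2.1.** The hypothesis holds for every $f$ and every $T>0$ when $\xi\cdot u_0$ changes sign in $\omega$ for all $\xi\ne0$.

**Remark 2.2.** Theorem 2 fails for $d=1$, where the number of sign changes of a scalar solution cannot increase. By backward uniqueness [19], the target $0$ cannot be included in (ii). For the same reason, when $f=0$, targets with linearly dependent components must be excluded from (iii).

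### 2.1 Further results

In two situations we obtain a complete answer for every initial state.

**Theorem 3.** *If $\omega=\Omega$, then for all $u_0\in X$ and $T>0$,*

$$\overline{\mathcal R_T(u_0)}=\{w\in X:\ w(\Omega)\subset K_T(u_0(\Omega))\}.$$

Next let $N=1$, $\omega\Subset\Omega$ and $G=\Omega\setminus\overline\omega$. Let $z$ solve the uncontrolled exterior problem

$$z_t=\Delta z+f(z)\ \text{ in }G,\qquad z=0\ \text{ on }\partial G,\qquad z(0)=u_0|_G .$$

Let $\Phi=\partial_\nu z$ on $\partial\omega\times(0,\infty)$, where $\nu$ points into $G$. This function is continuous, by parabolic regularity. Put $T_\pm=0$ if $\pm u_0>0$ somewhere in $\omega$. Otherwise put

$$T_\pm=\inf\{t>0:\ \pm\Phi(x,t)>0\text{ for some }x\in\partial\omega\}\in[0,\infty].$$

**Theorem 4.** *Let $N=1$, $\omega\Subset\Omega$ and $T_*=\max(T_+,T_-)$. If $T>T_*$, then conclusions (i) and (ii) of Theorem 2 hold. If $0<T\le T_*$, then both fail.*

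**Remark 2.3.** The time $T_*$ can be positive and finite. Let $f=0$, let $G$ be connected, and let $\psi>0$ be its first Dirichlet eigenfunction, extended by zero. Take $u_0=\psi-\phi$ with $\phi\in C_c^\infty(G)$ and $\int u_0\psi<0$. Then $\Phi>0$ for small times and $\Phi<0$ for large times. A related waiting time, for additive controls under sign constraints, was found in [21].

**Corollary 2.1.** *Identify $\mathbb R^2$ with $\mathbb C$. Let $f(u)=(\lambda(|u|)+i\theta(|u|))u$ be Lipschitz, with $\lambda,\theta$ real and continuous. Then (1.1) is approximately controllable at time $T$ from every nonzero state if and only if*

$$T\,(\sup\theta-\inf\theta)>\pi .$$

**Proof.** If the inequality fails, the sectors $\{t\inf\theta\le\arg y\le t\sup\theta\}$ form a proper invariant family.

Conversely, let $K$ be invariant and $0\ne y\in K(0)$. Alternate the flow $\varphi_{T/n}$ with rescaling to a fixed modulus $r>0$, and let $n\to\infty$. This gives $e^{iT\theta(r)}y\in K(T)$ for every $r$. If the inequality holds, these vectors fill an arc of angle greater than $\pi$, so $K(T)=\mathbb C$. ◊

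**Corollary 2.2.** *Let $T>0$. In the strong operator topology of $C_0(\Omega)$, the closure of the set of time-$T$ solution operators of $u_t=\Delta u+vu$, $v\in L^\infty(Q_T)$, is the set of all positivity preserving operators.*

**Proof.** Solution operators preserve positivity, and so do their limits. Conversely, let $P$ preserve positivity and let $g=(g_1,\dots,g_N)\in X$, with $N$ arbitrary. If $\xi\cdot g\ge0$, then $\xi\cdot Pg\ge0$. Hence $Pg$ takes its values in the cone generated by $g(\Omega)$. Apply Theorem 3 with $f=0$. ◊

## 3 Control strategy for the proof of the main results

#### Notation

For $u\in X$, let $\mathcal C(u)$ be the cone generated by $u(\omega)$. We call $u$ *spanning* if $\mathcal C(u)=\mathbb R^N$. Let $(\mathbf e_i)$ be the canonical basis of $\mathbb R^N$. A cone $K\neq\mathbb R^N$ lies in a half-space, so

$$K=\mathbb R^N\iff \operatorname{dist}(\pm\mathbf e_i,K)<N^{-1/2}\ \text{ for all } i \text{ and both signs}.\tag{3.1}$$

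In particular, the spanning states form an open subset of $X$.

Following the use of small-time closures in [4, 9], we write $u\leadsto_t w$ if for every $\varepsilon>0$ there is $s\geq 0$ with $|s-t|<\varepsilon$ and $\operatorname{dist}(w,\mathcal R_s(u))<\varepsilon$. This relation is closed in $w$, and $u\leadsto_tS(t)u$. Continuous dependence on the data gives

$$u\leadsto_tw\leadsto_{t'}w'\ \Longrightarrow\ u\leadsto_{t+t'}w',$$

$$u\leadsto_tw,\ \ t<T\ \Longrightarrow\ S(T-t)w\in\overline{\mathcal R_T(u)}.\tag{3.2}$$

#### Outline and main ideas

We first run the kinetics separately in several small balls, until the state becomes spanning. We then imitate an additive control by small jumps. Finally, we remove the remaining error by a local argument.

### 3.1 Rearranging the state inside the control region

**Theorem 5.** *Let $u,w\in X$. If $w=u$ on $\Omega\setminus\omega$ and $w(\omega)\subset\mathcal C(u)$, then $u\leadsto_0w$.*

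This is proved in Section 4.

### 3.2 Additive controls and local exact controllability

We use the following observability inequality, which comes from the Carleman estimate of Fursikov and Imanuvilov [15]; see [11] for systems. Let $B\Subset\Omega$ be a ball, let $A(x,t)$ be a bounded measurable $N\times N$ matrix, and let $0<\tau\le1$. Every solution of $p_t=\Delta p+Ap$ with Dirichlet conditions satisfies

$$\|p(\tau)\|_{L^2(\Omega)}\le e^{C/\tau}\|p\|_{L^2(B\times(0,\tau))},\qquad C=C(\Omega,B,N,\|A\|_\infty).\tag{3.3}$$

This applies to solutions of (1.1), since $f(u)=Au$ with $A=f(u)\otimes u/|u|^2$ where $u\neq0$.

We call $u^*\in X$ an *exact target* if there are arbitrarily small $\sigma>0$ for which the set $\{z\in X:u^*\in\mathcal R_\sigma(z)\}$ has nonempty interior.

**Theorem 6.** *Let $t>0$.*

*(i) For $u_0\in X$, the final states $y(t)$ of the Dirichlet problem*

$$y_s=\Delta y+f(y)+h,\qquad y(0)=u_0,\qquad h\in C_c^\infty(\omega\times(0,t);\mathbb R^N),\tag{3.4}$$

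*are dense in $X$.*

*(ii) If $N=1$ and $w\in X$, every nonzero element of $\mathcal R_t(w)$ is an exact target.*

*(iii) If $f\in C^\infty$, there is an open dense set $\mathcal G_t\subset X$ such that $S(t)w$ is an exact target for all $w\in\mathcal G_t$.*

Parts (i) and (ii) follow from known arguments, and the new point is (iii). All three are proved in Section 5.

### 3.3 Proofs of Theorems 1–4

Let $\operatorname{pos}E$ be the set of finite nonnegative combinations of elements of $E$. For a partition $\pi$ of $[0,T]$ into consecutive intervals of lengths $s_1,\dots,s_n$, put

$$E_0=\operatorname{pos}E,\qquad E_k=\operatorname{pos}\varphi_{s_k}(E_{k-1}),\qquad E_\pi=E_n .$$

**Lemma 3.1.** *The sets $E_\pi$ increase under refinement of $\pi$, and $K_T(E)=\overline{\bigcup_\pi E_\pi}$. Moreover, let $y\in K_T(E)$ and $\varepsilon>0$. Then $\operatorname{dist}(y,K_t(E))<\varepsilon$ for $t$ near $T$. If $E=\{e\}$, then $\operatorname{dist}(y,K_t(\{e'\}))<\varepsilon$ for $(e',t)$ near $(e,T)$.*

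**Proof.** Monotonicity follows from $\varphi_{s+s'}(F)\subset\varphi_{s'}(\operatorname{pos}\varphi_s(F))$. The closed unions are therefore cones. As $T$ varies, they form an invariant family, which lies in every invariant family whose initial cone contains $E$. This proves the formula.

An element of $E_\pi$ is built from finitely many points of $E$ by flows and nonnegative combinations. If the coefficients are kept fixed, it depends continuously on these points and on the $s_k$. This gives the last two statements. ◊

By (3.1), if $K_T(E)=\mathbb R^N$, then $K_t(E)=\mathbb R^N$ for some $t<T$. The equality persists at all later times, since the flow is onto.

The next lemma is a form of the invariance principle of [7, 24].

**Lemma 3.2.** *Every solution of (1.1) satisfies $u(x,T)\in K_T(u_0(\Omega))$ for all $x\in\Omega$.*

**Proof.** Let $U(t,s)$ be the propagator of $\Delta+v\mathbf 1_\omega$, acting on each component. It preserves positivity, so it preserves the set of maps with values in any given cone. Put $\tau=T/n$, $z_0=u_0$ and

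$$z_{k+1}=U((k+1)\tau,k\tau)\,(\varphi_\tau\circ z_k).$$

Then $z_k$ takes its values in $K_{k\tau}(u_0(\Omega))$.

We have $\|U(t,s)-e^{(t-s)\Delta}\|=O(t-s)$, and $f(u(t))$ stays in a compact subset of $X$. Hence both $u(t+\tau)$ and $U(t+\tau,t)(\varphi_\tau\circ u(t))$ equal

$$U(t+\tau,t)u(t)+\tau f(u(t))+o(\tau),$$

uniformly in $t$. Each step of the scheme has Lipschitz constant $e^{C\tau}$, so $z_n\to u(T)$ as $n\to\infty$. ◊

We now show that the control can produce the cone predicted by the kinetics.

**Proposition 3.1.** *Let $t>0$, let $F\subset K_t(u_0(\omega))$ be finite, and let $\varepsilon>0$. There is $w\in X$ such that $u_0\leadsto_tw$ and $\operatorname{dist}(y,\mathcal C(w))<\varepsilon$ for all $y\in F$.*

**Proof. Step 1:** *Running the kinetics in separate balls.* Let $u\in X$, $e_1,\dots,e_m\in\mathcal C(u)$ and $s>0$. Choose disjoint balls $B(x_j,2r)\Subset\omega$. Choose continuous $0\le\chi_j\le1$ supported in them, with $\chi_j=1$ on $B(x_j,r)$.

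Put $\tau=s/n$, $z_0=u$ and $c^0_j=e_j$, and define

$$\tilde z_k=\Big(1-\sum_j\chi_j\Big)z_k+\sum_j\chi_jc_j^k,\qquad z_{k+1}=S(\tau)\tilde z_k,\qquad c_j^{k+1}=z_{k+1}(x_j).$$

Theorem 5 gives $z_k\leadsto_0\tilde z_k$, so $u\leadsto_sz_n$. By (2.1), all these states are bounded independently of $n$.

Let $y(t)=S(t)\tilde z_k-\varphi_t(c_j^k)$. On $B(x_j,r)\times[0,\tau]$, the function $e^{-Lt}|y|$ is a bounded subsolution of the heat equation that vanishes at $t=0$. Compare it with a multiple of the caloric polynomial

$$|x-x_j|^4+4(d+2)\,t\,|x-x_j|^2+4d(d+2)\,t^2 .$$

This gives $|c_j^{k+1}-\varphi_\tau(c_j^k)|\le C\tau^2$. Therefore $z_n(x_j)\to\varphi_s(e_j)$ as $n\to\infty$.

**Step 2:** *Induction.* By Lemma 3.1 we may assume that $F\subset E_\pi$ for one partition $\pi$ of $[0,t]$, where $E=u_0(\omega)$. We prove the statement for finite subsets of $E_k$, at time $s_1+\dots+s_k$, by induction on $k$.

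For $k=0$, take $w=u_0$. A finite subset of $E_k$ consists of nonnegative combinations of vectors $\varphi_{s_k}(y_j)$, with finitely many $y_j\in E_{k-1}$. The induction hypothesis gives a state whose cone contains vectors $e_j$ as close to the $y_j$ as we wish. Apply Step 1 to these vectors, with $s=s_k$. ◊

**Proposition 3.2.** *If $u_0$ is spanning, then $u_0\leadsto_tw$ for all $t>0$ and all $w\in X$.*

**Proof.** By Theorem 6(i), we may take $w=y(t)$, where $y$ solves (3.4).

**Step 1:** *A trajectory that remains spanning.* By (3.1), there are a finite set $Z\subset\omega$ and $\delta\in(0,t)$ such that the values $y(x,s)$, $x\in Z$, generate the cone $\mathbb R^N$ for each $s\le\delta$.

Fix $\Lambda>\sqrt N\sup|y|$, and choose $\phi\in C_c^\infty(\omega\setminus Z;\mathbb R^N)$ taking all the values $\pm\Lambda\mathbf e_i$. Let $\vartheta$ be smooth, with $\vartheta(0)=0$ and $\vartheta=1$ on $[\delta,t]$. By (3.1), the state $\tilde y(s)=y(s)+\vartheta(s)\phi$ is spanning for every $s\in[0,t]$. It solves the equation in (3.4) with source

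$$\tilde h=h+\vartheta'\phi-\vartheta\Delta\phi+f(y)-f(\tilde y)\in C([0,t];X),$$

and $\tilde h$ vanishes outside $\omega$.

**Step 2:** *Replacing the source by jumps.* Put $\tau=t/n$, $z_0=u_0$ and $z_{k+1}=S(\tau)z_k+\tau\tilde h(k\tau)$. Duhamel's formula gives

$$\tilde y(s+\tau)=S(\tau)\tilde y(s)+\tau\tilde h(s)+o(\tau),$$

uniformly in $s$. Hence $\max_k\|z_k-\tilde y(k\tau)\|\to0$ as $n\to\infty$.

The set $\tilde y([0,t])$ is compact and consists of spanning states. So, for large $n$, every $S(\tau)z_k$ is spanning, and Theorem 5 gives $S(\tau)z_k\leadsto_0z_{k+1}$. Thus $u_0\leadsto_tz_n$, and in the limit $u_0\leadsto_t\tilde y(t)$. Finally, $\tilde y(t)\leadsto_0y(t)$ by Theorem 5. ◊

**Proof (of Theorem 2).** Choose $t_0\in(0,T)$ with $K_{t_0}(u_0(\omega))=\mathbb R^N$. Proposition 3.1 with $F=\{\pm\mathbf e_i\}$ gives a spanning state $w_0$ with $u_0\leadsto_{t_0}w_0$. By Proposition 3.2, $u_0\leadsto_sw$ for all $s>t_0$ and all $w\in X$.

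Let $T_1>t_0$. Applying (3.2) and letting $s\uparrow T_1$, we see that $\mathcal R_{T_1}(u_0)$ is dense in $X$. This proves (i).

If $u^*$ is an exact target, take $\sigma<T-t_0$ as in its definition. The dense set $\mathcal R_{T-\sigma}(u_0)$ contains a state $z$ with $u^*\in\mathcal R_\sigma(z)$. Hence $u^*\in\mathcal R_T(u_0)$, and (ii) and (iii) follow from Theorem 6. ◊

**Proof (of Theorem 1).** Clearly (b) implies (c). Suppose that $K$ is a proper invariant family. Take $u_0=\psi e$, with $0\ne e\in K(0)$ and $\psi\ge0$ nonzero. By Lemma 3.2, every reachable state takes its values in $K(T)\ne\mathbb R^N$. Thus (c) implies (a).

Assume (a). Then $K_T(\{e\})=\mathbb R^N$ for every unit vector $e$. By Lemma 3.1, (3.1) and the compactness of the sphere, there is $T'<T$ such that $K_{T'}(\{e\})=\mathbb R^N$ for all unit vectors $e$.

Let $u_0\ne0$. For some $s\in[0,T-T')$, the state $S(s)u_0$ does not vanish identically in $\omega$. Otherwise (3.3) would give $S(s)u_0=0$ for small $s>0$, and hence $u_0=0$. Theorem 2, applied to $S(s)u_0$ with time $T-s$, gives (b) and the last assertion. ◊

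**Proof (of Theorem 3).** One inclusion is Lemma 3.2. For the other, it suffices by a partition of unity to treat $w=\sum_j\psi_jy_j$. Here the sum is finite, $y_j\in K_T(u_0(\Omega))$, $0\le\psi_j\in C_c(\Omega)$ and $\sum_j\psi_j\le1$.

Let $\varepsilon>0$, and take $t<T$ close to $T$. Lemma 3.1 and Proposition 3.1 give a state $w_1$ with $u_0\leadsto_tw_1$, and vectors $y_j'\in\mathcal C(w_1)$ with $|y_j'-y_j|<\varepsilon$. By Theorem 5, $w_1\leadsto_0w_2:=\sum_j\psi_jy'_j$. By (3.2), $S(T-t)w_2\in\overline{\mathcal R_T(u_0)}$. Moreover,

$$\|S(T-t)w_2-w\|\le e^{LT}\varepsilon+\|S(T-t)w-w\|,$$

which can be made arbitrarily small. ◊

**Proof (of Theorem 4).** Extend $z$ by zero to $\omega$. For every control $v$, in the sense of distributions on $Q_T$,

$$\Delta z+v\mathbf 1_\omega z+f(z)-z_t=\Phi\,dS,\tag{3.5}$$

where $dS$ is the surface measure on $\partial\omega$.

**Step 1:** *The case $T\le T_*$.* By symmetry, assume $T\le T_-$. Then $u_0\ge0$ in $\omega$, and $\Phi\ge0$ for $t<T$. By (3.5), $u-z$ is a supersolution of a linear heat equation with bounded potential, and its initial value is $\mathbf 1_\omega u_0\ge0$. Testing with its negative part gives $u\ge z$.

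Thus $u(T)\ge0$ in $\omega$ for every control. This excludes (i). It also excludes (ii), since a negative initial state generates a negative free trajectory.

**Step 2:** *Strong damping.* Let $T>T_*$, and let $u^M$ be the solution with $v=-M$. The energy estimate bounds $u^M$ in $L^2(0,T;H^1_0(\Omega))$ and gives $\int_0^T\!\int_\omega|u^M|^2\le C/M$. Also, $u_t^M$ is bounded in $L^2(0,T;H^{-1}(G))$.

By the Aubin–Lions lemma and uniqueness for the exterior problem, $u^M\to z$ in $L^2(Q_T)$ as $M\to\infty$. By (3.5),

$$M\mathbf 1_\omega u^M=\Delta u^M+f(u^M)-u^M_t\longrightarrow\Phi\,dS$$

in distributions. If $u^M\le0$ in $\omega\times(0,T)$ along a sequence $M\to\infty$, then $u_0\le0$ in $\omega$ and $\Phi\le0$ for $t<T$. This contradicts $T>T_+$. The opposite sign is excluded in the same way. So, for large $M$, the function $u=u^M$ takes both signs in $\omega\times(0,T)$.

**Step 3:** *Both signs occur at one time.* By symmetry, suppose that $u(x_1,t_1)>0>u(x_2,t_2)$, with $x_1,x_2\in\omega$ and $t_1\le t_2<T$. Let $t_3$ be the infimum of the times $t\ge t_1$ at which $u(t)$ has a negative value in $\omega$.

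Since $u\ge0$ on $\omega\times[t_1,t_3)$, the strong maximum principle gives $u(x_1,t_3)>0$. By continuity, $u(t)$ changes sign in $\omega$ for some $t\in[t_3,t_2]$. Apply Theorem 2 on $[t,T]$. ◊

## 4 Proof of Theorem 5

### 4.1 Preliminary results

The first lemma is Khapalov's method of large static controls [5, 16].

**Lemma 4.1.** *Let $g\in C(\overline\Omega)$ satisfy $g\ge0$, with $g=1$ on $\Omega\setminus\omega$. Then $u\leadsto_0gu$ for all $u\in X$. If $g\le1$, nonpositive controls suffice.*

**Proof.** Approximating $g$ by $\max(g,\delta)$, we may assume that $g>0$. Use the control $v=\sigma^{-1}\log g$ on $(0,\sigma)$. The state $Y(s)$ at time $\sigma s$ satisfies

$$Y(s)=e^{\sigma s\Delta}u+\int_0^se^{\sigma(s-s')\Delta}\big(Y\log g+\sigma f(Y)\big)\,ds',\qquad 0\le s\le1 .$$

By strong continuity of the heat semigroup on $X$, the function $g^su$ satisfies this equation up to an error that tends to zero uniformly as $\sigma\to0$. Gronwall's inequality gives $Y(1)\to gu$. ◊

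We write $\hat u=u/|u|$. A statement about $\hat u(x)$ includes the assertion that $u(x)\ne0$.

**Lemma 4.2 (Copying directions).** *Let the balls $B(y_j,4r)$, $1\le j\le n$, be disjoint and contained in $\omega$. Let $u\in X$ satisfy $u(y_j)\ne0$ for all $j$. For every $\varepsilon>0$, a nonpositive control steers $u$, in time less than $\varepsilon$, to a state $u'$ such that*

$$|\hat u'(x)-\hat u(y_j)|<\varepsilon\qquad\text{for } |x-y_j|\le r,\quad 1\le j\le n .$$

**Proof.** Put $e_j=\hat u(y_j)$ and let $\delta>0$. Choose $\rho\le r/2$ such that $|\hat u-e_j|\le\delta$ on each $B(y_j,\rho)$. Choose a continuous $0\le g\le1$ with

- $g(y_j)=1$;
- $g=0$ for $\rho\le|x-y_j|\le3r$;
- $g=1$ outside the balls $B(y_j,4r)$.

Put $z=gu$. Let $k_\tau$ be the Dirichlet heat kernel, and let $\Gamma_\tau(a)=(4\pi\tau)^{-d/2}e^{-a^2/4\tau}$. If $|x-y_j|\le r$, then $\operatorname{dist}(x,\partial\Omega)\ge3r$. For small $\tau$, the maximum principle therefore gives

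$$\Gamma_\tau(|x-y|)-\Gamma_\tau(3r)\le k_\tau(x,y)\le\Gamma_\tau(|x-y|).$$

Hence, with $c,C>0$ independent of $x$ and $\tau$,

$$\mu(x):=\int_{B(y_j,\rho)}k_\tau(x,y)|z(y)|\,dy\ge c\,\Gamma_\tau(3r/2),$$

$$\int_{\Omega\setminus B(y_j,\rho)}k_\tau(x,y)|z(y)|\,dy\le C\,\Gamma_\tau(2r).$$

The second integral is $o(\mu(x))$ as $\tau\to0$. With (2.1), we obtain

$$|S(\tau)z(x)-\mu(x)e_j|\le(\delta+o(1))\,\mu(x),$$

uniformly for $|x-y_j|\le r$.

Fix $\delta$, and then $\tau<\varepsilon/2$, so small that $S(\tau)z$ has the required property. This property is open in $X$. It thus suffices to approach $z$ by Lemma 4.1, and then to use $v=0$ for time $\tau$. ◊

### 4.2 Moving the directions

The next lemma is the only place where $d\ge2$ is used.

**Lemma 4.3.** *Let $u\in X$. Let $e_1,\dots,e_n$ be values of $\hat u$ in $\omega$, with repetitions allowed. Let $B(y_j,4r)$, $1\le j\le n$, be any disjoint balls in $\omega$. For every $\varepsilon>0$, a nonpositive control steers $u$, in time less than $\varepsilon$, to a state $u'$ with $|\hat u'-e_j|<\varepsilon$ on $\overline B(y_j,r)$ for all $j$.*

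**Proof.** Let $\mathcal Y$ be the set of $n$-tuples of distinct points of $\omega$. Since $d\ge2$, removing finitely many points does not disconnect $\omega$. Moving one point at a time, we see that $\mathcal Y$ is connected.

Let $\mathcal A$ be the set of $y\in\mathcal Y$ with the following property: for every $\varepsilon>0$, a nonpositive control steers $u$, in time less than $\varepsilon$, to a state $u'$ with $|\hat u'(y_j)-e_j|<\varepsilon$ for all $j$.

The set $\mathcal A$ is not empty. Indeed, for each distinct vector among the $e_j$, pick one point at which $\hat u$ takes that value. Lemma 4.2 spreads these values to balls whose radius does not depend on $\varepsilon$. We may place as many points as we need in these balls.

For $y\in\mathcal Y$, let $8r(y)$ be the least of the mutual distances of the $y_j$ and of their distances to $\partial\omega$. If $y\in\mathcal A$ and $\max_j|y_j'-y_j|\le r(y)$, then $y'\in\mathcal A$ by Lemma 4.2. Since $r(\cdot)$ is positive and continuous, $\mathcal A$ is both open and closed in $\mathcal Y$. Thus $\mathcal A=\mathcal Y$, and one more application of Lemma 4.2 concludes the proof. ◊

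### 4.3 End of the proof of Theorem 5

If $u=0$ in $\omega$, then $w=u$ and there is nothing to prove. Otherwise, fix $\varepsilon>0$.

**Step 1:** *Reduction to finitely many directions.* Approximate $w|_\omega$ uniformly by a map with finitely many values in $\operatorname{pos}u(\omega)$. We obtain $w'\in L^\infty(\Omega;\mathbb R^N)$ such that

$$\|w'-w\|_\infty<\varepsilon,\qquad w'=u\ \text{ on }\Omega\setminus\omega,\qquad w'=\sum_{l=1}^mc_l(x)e_l\ \text{ on }\omega .$$

Here the $c_l$ are bounded and nonnegative, and the $e_l$ are values of $\hat u$ in $\omega$.

**Step 2:** *Weak approximation.* Consider the closed cubes $Q\subset\omega$ of a grid of mesh $1/n$. In each cube, choose $m$ disjoint balls $B(y_{Q,l},4r)$, where $r=1/(8mn)$.

Let $\beta_{Q,l}$ be the multiple of $(1-|x-y_{Q,l}|/r)_+$ whose integral equals $\int_Qc_l$. These functions are bounded uniformly in $n$. The sum $\sum\beta_{Q,l}e_l$ has the same integral as $w'$ on every cube, so it converges weakly-$*$ to $w'$ in $L^\infty(\omega)$.

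By Lemma 4.3, a nonpositive control steers $u$, in time less than $1/n$, to a state $u_n$ with $|\hat u_n-e_l|<1/n$ on every $\overline B(y_{Q,l},r)$. The whole trajectory is bounded by $e^L\|u\|$. Testing the equation against functions in $C_c^\infty(\Omega\setminus\overline\omega)$, we see that $u_n\to u$ weakly-$*$ outside $\omega$.

Choose a continuous $0\le\chi_n\le1$ equal to $0$ on the cubes and to $1$ on $\Omega\setminus\omega$. Put

$$z_n=\Big(\chi_n+\sum_{Q,l}\frac{\beta_{Q,l}}{|u_n|}\Big)u_n=\chi_nu_n+\sum_{Q,l}\beta_{Q,l}\,\hat u_n .$$

Lemma 4.1 gives $u_n\leadsto_0z_n$. Moreover, $\|z_n\|\le C$ uniformly in $n$, and $z_n\to w'$ weakly-$*$ in $L^\infty(\Omega)$.

**Step 3:** *Smoothing.* By (2.1),

$$\|S(\tau)z_n-w\|\le C(e^{L\tau}-1)+\|e^{\tau\Delta}(z_n-w')\|+\varepsilon+\|e^{\tau\Delta}w-w\|.$$

Choose $\tau<\varepsilon$ so that the first and last terms are less than $\varepsilon$. For this $\tau$, the second term tends to zero as $n\to\infty$, because $k_\tau$ is continuous on $\overline\Omega\times\overline\Omega$. So we reach a state within $5\varepsilon$ of $w$ in time less than $2\varepsilon$. ◊

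## 5 Proof of Theorem 6

For part (iii), we must recover the $N$ components of an adjoint state from one scalar observation. We do this by differentiation and elimination, in the spirit of the algebraic solvability method of Coron and Lissy [8], used for a bilinear problem in [10]. We need a version of this property that is stable under perturbation.

### 5.1 An algebraic lemma

Let $f\in C^\infty$, let $\bar u$ be a smooth solution of $\bar u_t=\Delta\bar u+f(\bar u)$, and put $A=f'(\bar u)$. Define differential operators in $x$ by

$$\mathcal L_0p=\bar u\cdot p,\qquad \mathcal L_{k+1}=(\partial_t\mathcal L_k)+[\Delta,\mathcal L_k]-\mathcal L_k\circ A^{\mathsf T},$$

where $\partial_t$ acts on the coefficients. The operator $\mathcal L_k$ has order at most $k$. If

$$p_t+\Delta p+A^{\mathsf T}p=0,\tag{5.1}$$

then induction gives

$$\mathcal L_kp=(\partial_t+\Delta)^k(\bar u\cdot p).\tag{5.2}$$

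At a given point, consider the finite-dimensional linear map

$$\mathcal J_m:\ (\partial_x^\beta p)_{|\beta|\le m}\longmapsto(\partial_x^\alpha\mathcal L_kp)_{|\alpha|+k\le m}.$$

We eliminate the time derivatives of $\bar u$ by means of its equation. Then $\mathcal J_m$ depends only on the spatial jet $(\partial^\beta_x\bar u)_{|\beta|\le2m}$ at the point. Its entries are polynomials in the derivatives of positive order, with coefficients that are smooth functions of the value of $\bar u$.

**Lemma 5.1.** *There is $m=m(d,N)$ such that $\mathcal J_m$ is injective on an open dense set $\mathcal O$ of jets.*

**Proof. Step 1:** *Choice of frequencies.* Let $I$ be the disjoint union of sets $I_1,\dots,I_N$, each with $3(d+1)$ elements, and let $n=|I|$. Given vectors $\zeta_a\in\mathbb R^d$, $a\in I$, define linear forms on $\mathbb C\times\mathbb C^d$ by

$$\ell_{ab}(\xi_0,\xi)=(\zeta_a-\zeta_b)\cdot(\xi+\xi_0\zeta_a).$$

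We choose the $\zeta_a$ with the following property. For every $I'\subset I$ with $d+1$ elements and every map $b:I'\to I\setminus I'$, the forms $\ell_{a,b(a)}$, $a\in I'$, are linearly independent.

This is possible because each of the finitely many determinants involved is a nonzero polynomial in the $\zeta$'s. To see this, set $\zeta_b=0$ outside $I'$. Let the $\zeta_a$, $a\in I'$, be the $d$ basis vectors together with twice the first one. The forms become $\xi_j+\xi_0$, $1\le j\le d$, and $2\xi_1+4\xi_0$, which are independent.

Put $R_a=\prod_{b\ne a}2\ell_{ab}$. We claim that, for each $i$, the polynomials $R_a$, $a\in I_i$, have no common zero other than the origin.

At a common zero, each $a\in I_i$ has some $b(a)\ne a$ with $\ell_{a,b(a)}=0$. Form a graph on $I_i$ by joining $a$ to $b(a)$ whenever $b(a)\in I_i$. Every subgraph has at most as many edges as vertices, and hence has a vertex of degree at most two. The graph is therefore 3-colorable. One color class contains a set $I'$ of $d+1$ elements, and $b(I')\cap I'=\emptyset$. The corresponding forms are independent, which proves the claim.

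By Hilbert's Nullstellensatz, for $m$ large, every homogeneous polynomial of degree $m$ lies in the ideal generated by the $R_a$, $a\in I_i$. Fix one such $m\ge n-1$ for all $i$. Setting $\xi_0=1$, we find that every polynomial $P(\xi)$ of degree at most $m$ can be written as

$$P(\xi)=\sum_{a\in I_i}W_a(\xi)R_a(1,\xi),\qquad \deg W_a\le m-n+1.\tag{5.3}$$

**Step 2:** *An example with $f=0$.* Put $\psi_a=e^{\zeta_a\cdot x+|\zeta_a|^2t}$ and $D_a=2\zeta_a\cdot\nabla$. Take $\bar u=V$, where $V_i=\sum_{a\in I_i}\psi_a$. As operators, $(\partial_t\psi_a)+[\Delta,\psi_a]=D_a\circ\psi_a$. Hence

$$\mathcal L_kp=\sum_{i=1}^N\sum_{a\in I_i}D_a^k(\psi_ap_i).$$

Fix $a\in I_i$, and expand $\prod_{b\ne a}(Z-D_b)=\sum_kc_k(\nabla)Z^k$ in the indeterminate $Z$. Here $c_k$ has degree $n-1-k$. Then

$$\sum_kc_k(\nabla)\mathcal L_kp=\prod_{b\ne a}(D_a-D_b)(\psi_ap_i)=\psi_a\,R_a(1,\nabla)p_i .$$

Suppose that the $m$-jet of $p$ at the origin lies in the kernel of $\mathcal J_m$. Then all derivatives of the left side up to order $m-n+1$ vanish there. The same is therefore true of $R_a(1,\nabla)p_i$. By (5.3), the $m$-jet of $p_i$ is zero. Thus $\mathcal J_m$ is injective for the jet of $V(\cdot,0)$ at the origin.

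This remains true for $\Theta V$, where $\Theta$ is any invertible matrix, since $\Theta V\cdot p=V\cdot\Theta^{\mathsf T}p$.

**Step 3:** *General $f$.* Let $c\in\mathbb R^N\setminus\{0\}$, and choose $\Theta$ with $\Theta V(0,0)=c$. For small $\varepsilon>0$, continuity shows that $\mathcal J_m$ is injective for the nonlinearity $\varepsilon^2f$ and the jet of $\Theta V(x,0)$. By parabolic scaling, it is then injective for $f$ and the jet of $\Theta V(x/\varepsilon,0)$.

So, on the jets with value $c$, some maximal minor of $\mathcal J_m$ is a nonzero polynomial. This holds for every $c\ne0$, which proves density. Injectivity is an open condition. ◊

### 5.2 Linear estimates

Let $B\Subset\omega$ be a ball, and let $J$ be a compact time interval of length at most $1$. We consider two cases.

- **Case A.** The matrix $A$ is bounded and measurable, and $q=p$.
- **Case B.** We have $f\in C^\infty$ and $A=f'(\bar u)$, where $\bar u$ is a free trajectory starting before $J$ whose jets on $\overline B\times J$ belong to $\mathcal O$. Here $q=\bar u\cdot p$.

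**Lemma 5.2.** *In both cases there is $C$ such that, whenever $[s,s+\sigma]\subset J$, every solution of (5.1) on this interval, with Dirichlet conditions, satisfies*

$$\|p(s)\|_{L^2(\Omega)}\le e^{C/\sigma}\|q\|_{L^1(B\times(s,s+\sigma))}.$$

*In Case A, the constant depends on $A$ only through a bound for $\|A\|_\infty$.*

**Proof.** Let $[t,t+2\tau]\subset[s,s+\sigma]$, $Z=B\times(t,t+\tau)$ and $0<\rho\le\tau$. In Case A,

$$\|p\|_{L^2(Z)}\le\rho^{-1}\|q\|_{L^1(Z)}+\rho\|p\|_{L^\infty(Z)}.$$

In Case B, the maps $\mathcal J_m$ have uniformly bounded left inverses on $\overline B\times J$. By (5.2) and interpolation,

$$\|p\|_{L^2(Z)}\le C\|q\|_{C^{2m}(Z)}\le C\rho^{-\kappa}\|q\|_{L^1(Z)}+C\rho\|q\|_{C^{2m+1}(Z)},$$

where $\kappa=2m+d+1$. In each case, parabolic smoothing bounds the last norm by $C\tau^{-C}\|p(t+2\tau)\|_{L^2}$. Combining this with (3.3), in reversed time, we obtain for some $C\ge1$

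$$\|p(t)\|_{L^2}\le e^{C/\tau}\big(\rho^{-\kappa}\|q\|_{L^1(Z)}+\rho\|p(t+2\tau)\|_{L^2}\big).$$

We conclude by the telescoping argument of [23]. Take $\rho=e^{-2C/\tau}$, and put $\alpha=(2\kappa+1)C$ and $\gamma=\alpha/(\alpha+C)$. Then

$$e^{-\alpha/\tau}\|p(t)\|_{L^2}-e^{-\alpha/(\gamma\tau)}\|p(t+2\tau)\|_{L^2}\le\|q\|_{L^1(Z)}.$$

Apply this with $\tau_j=\gamma^j(1-\gamma)\sigma/2$, $t_0=s$ and $t_{j+1}=t_j+2\tau_j$, and sum over $j\ge0$. ◊

By the Hahn–Banach theorem, Lemma 5.2 has the following dual form. For every $z_0\in X$ there is a control $h$ such that the Dirichlet solution of

$$z_t=\Delta z+Az+\mathbf 1_Bh,\qquad z(s)=z_0,\tag{5.4}$$

vanishes at time $s+\sigma$. After enlarging $C$, we have $\|h\|_\infty\le e^{C/\sigma}\|z_0\|$ in Case A. In Case B, $h=v\bar u$ for a scalar function $v$ with $\|v\|_\infty\le e^{C/\sigma}\|z_0\|$.

### 5.3 End of the proof of Theorem 6

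**Step 1:** *The additive semilinear problem.* We recall the classical fixed point argument [15]. Let $F(x,t,z)$ be measurable and uniformly Lipschitz in $z$, with $F(x,t,0)=0$. We claim that every $z_0\in X$ can be steered to zero over $J$ for the equation

$$z_t=\Delta z+F(x,t,z)+\mathbf 1_Bh,\qquad\text{with}\quad\|h\|_\infty+\|z\|_\infty\le C\|z_0\|.\tag{5.5}$$

For $\eta>0$ and $\zeta\in L^2(\Omega\times J;\mathbb R^N)$, put $A_\zeta=F(\cdot,\zeta)\otimes\zeta/(|\zeta|^2+\eta)$. These matrices are bounded independently of $\zeta$ and $\eta$.

Associate with $\zeta$ the set of solutions of (5.4) on $J$, with $A=A_\zeta$, that end at zero and whose control obeys the bound of Case A. These sets are nonempty and convex, and they lie in a fixed compact subset of $L^2$. The graph of this map is closed, so Kakutani's theorem gives a fixed point $z$. Since $|A_zz-F(\cdot,z)|\le C\sqrt\eta$, we obtain (5.5) by compactness as $\eta\to0$.

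**Step 2:** *Proof of (i).* Let $w\in X$, and let $\delta>0$ be small. Take $h=0$ until time $t-\delta$. On $[t-\delta,t]$, apply Step 1 to the difference between $y$ and the free solution that starts from $w$ at time $t-\delta$. This gives a bounded control with $y(t)=S(\delta)w$, which tends to $w$ as $\delta\to0$.

Finally, approximate this control in $L^r$, $r>d+2$, by functions in $C_c^\infty(\omega\times(0,t))$. The corresponding final states converge in $X$.

**Step 3:** *Proof of (ii).* We divide an additive control by the state, as in [18]. Let $(\bar u,\bar v)$ be a trajectory with $\bar u(t)\ne0$. By (3.3), there are cylinders $B\times J$, with $B\Subset\omega$ and $J=[t_0,t_1]\subset(0,t)$, on which $|\bar u|\ge c>0$. Moreover, $t_0$ can be taken arbitrarily close to $t$.

Apply Step 1 with $F=\bar v\mathbf 1_\omega z+f(\bar u+z)-f(\bar u)$. If $\|z_0\|$ is small, then $u=\bar u+z$ satisfies $|u|\ge c/2$ on $B\times J$. It solves (1.1) on $J$ with the bounded control $v=\bar v+\mathbf 1_Bh/u$, and $u(t_1)=\bar u(t_1)$. Using $\bar v$ afterwards, we reach $\bar u(t)$ in time $t-t_0$ from a whole neighborhood of $\bar u(t_0)$.

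**Step 4:** *The set $\mathcal G_t$.* Let $f\in C^\infty$ and fix $x_0\in\omega$. Let $\Pi(w)$ be the $2m$-jet of $S(t)w$ at $x_0$. By interior regularity, $\Pi$ is a $C^1$ map on $X$. Hence $\mathcal G_t=\Pi^{-1}(\mathcal O)$ is open. To prove that it is dense, it suffices to show that every $\Pi'(w)$ is onto, since $\Pi$ is then an open map.

Let $U$ be the propagator of the equation linearized along $S(\cdot)w$. For $\phi\in C_c^\infty(\Omega;\mathbb R^N)$, we have $U(t,t-\sigma)\phi\to\phi$ in $C^{2m}$ near $x_0$ as $\sigma\to0$. So, for small $\sigma$, the map sending $\phi\in L^2$ to the jet of $U(t,t-\sigma)\phi$ at $x_0$ is continuous and onto.

The space $U(t-\sigma,0)X$ is dense in $L^2$. This follows from backward uniqueness [19]: a Dirichlet solution of (5.1) with bounded $A$ that vanishes at time $0$ vanishes identically. Since the jet space has finite dimension, $\Pi'(w)$ is onto.

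**Step 5:** *Proof of (iii).* We use a time iteration as in [1, 22]. Let $w\in\mathcal G_t$ and $\bar u=S(\cdot)w$. Case B holds for a small ball $B$ centered at $x_0$ and every sufficiently short interval $J$ ending at $t$.

Let $[s,s+\sigma]\subset J$, and suppose that $\delta=\|u(s)-\bar u(s)\|$ satisfies $e^{C/\sigma}\delta\le1$. In (1.1), use the control $v$ that steers the linear system (5.4) from $u(s)-\bar u(s)$ to zero. Then $|v|\le e^{C/\sigma}\delta\le1$, and $y=u-\bar u$ solves

$$y_t=\Delta y+f(\bar u+y)-f(\bar u)+\mathbf 1_Bv\,(\bar u+y).$$

Gronwall's inequality gives $\|y\|_\infty\le C'e^{C/\sigma}\delta$. The difference between $y$ and the solution of (5.4) starts from zero and solves the linearized equation with source $\mathbf 1_Bvy+O(|y|^2)$. Therefore

$$\|u(s+\sigma)-\bar u(s+\sigma)\|\le e^{C_1/\sigma}\delta^2,$$

where $C_1\ge C$ does not depend on $s$, $\sigma$ or $\delta$.

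Split $J$ into consecutive intervals of lengths $\sigma_j=(2/3)^j|J|/3$, $j\ge0$. Let $\delta_j$ be the error at the start of the $j$-th interval. If $\delta_j\le e^{-2C_1/\sigma_j}$, the construction applies on that interval and gives

$$\delta_{j+1}\le e^{-3C_1/\sigma_j}=e^{-2C_1/\sigma_{j+1}}.$$

Thus, whenever $\delta_0\le e^{-2C_1/\sigma_0}$, we obtain a control on $J$ with $|v|\le1$ and $\delta_j\to0$. By continuity, $u(t)=S(t)w$. Since $|J|$ is arbitrarily small, $S(t)w$ is an exact target. ◊
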